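\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathsf U}
\newcommand{\R}{\mathsf R}

\title{Sharp Bounds on the Routing Complexity of the Faulty Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each link of the $n$-dimensional hypercube works with probability $p$, and we wish to find a working path between two given nodes by probing few links. For $p=n^{-\alpha}$, Angel, Benjamini, Ofek and Wieder showed that a local algorithm needs only polynomially many probes if $\alpha<1/2$, and needs $\exp(n^{\alpha-1/2-o(1)})$ probes if $\alpha>1/2$. We determine the complexity on both sides of this transition. For $1/2<\alpha<1$ it is
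\[
\exp\Big(\big(\tfrac{1-\alpha}{4}+o(1)\big)\,n^{2\alpha-1}\log n\Big),
\]
and for $\alpha<1/2$ it is $(1+o(1))n^{1+\alpha}$ for the hardest pair of nodes. Polynomial routing is possible exactly when $p=\Omega(n^{-1/2})$. We also answer their question on oracle algorithms, which may probe links anywhere in the network: such access reduces the logarithm of the complexity by a factor of at most $9/4+o(1)$.
\end{abstract}

\section{Introduction}

This paper asks how many links of a faulty hypercube must be tested before a message can be sent from one given node to another. Let $H_{n,p}$ be the random subgraph of the $n$-dimensional hypercube in which each edge is \emph{open} with probability $p$, independently of the others. A giant component appears at $p=1/n$. Angel, Benjamini, Ofek and Wieder \cite{abow} discovered that paths in this component remain hard to find until $p$ reaches $n^{-1/2+o(1)}$.

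Their theorem locates the transition, but leaves the cost of routing undetermined. Below the transition it gives a lower bound and no algorithm, and the bound applies only to algorithms that grow their search from the source. Above the transition it gives a polynomial whose degree tends to infinity as the transition is approached.

We show that the cost is governed by a ball of radius $1/(4np^2)$ around the target. Outside this ball a search can multiply without drifting away from the target. Inside it cannot, and the best local strategy is to collect many vertices near the boundary and try to descend from each of them.

\subsection{The Model}

We use the model of \cite{abow}.

\begin{definition}
A \emph{routing algorithm} is given distinct vertices $u,v$ and probes edges one at a time, adaptively and possibly at random, learning whether each is open. It \emph{succeeds} once the open edges it has probed contain a path from $u$ to $v$. A vertex is \emph{reached} once these edges join it to $u$. A \emph{local} algorithm probes only edges with a reached endpoint. An \emph{oracle} algorithm may probe any edge.
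\end{definition}

We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$''. Our probabilities are unconditional. They remain valid after conditioning on $u$ and $v$ being connected whenever that event has probability bounded away from zero, which is the setting of \cite{abow}. Throughout, logarithms are natural and
\[
D=np,\qquad m=\frac1{np^2},\qquad\text{so that}\qquad mp=\frac1D,\qquad n=mD^2 .
\]
Vertices are subsets of $\{1,\dots,n\}$, and by symmetry $v=\emptyset$. The \emph{level} of $x$ is $|x|$, and $d(x,y)$ is the Hamming distance. A \emph{path} is a self-avoiding walk. The \emph{weight} of a walk of length $\ell$ is $p^\ell$, and the weight of a set of walks is the sum of their weights. The letter $C$ denotes a constant which may change from line to line and may depend on a parameter $\e$, but on nothing else.

If $p_1+\dots+p_j\le p$, then independent copies of $H_{n,p_1},\dots,H_{n,p_j}$ can be coupled, edge by edge, to lie inside $H_{n,p}$. An algorithm can simulate probes to these copies with its own coins. We use this, and the Chernoff bound $\Pr[X\le \E X/2]\le e^{-\E X/8}$ for binomial $X$, without further comment.

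\subsection{Related Work}

The threshold for a giant component is due to Ajtai, Koml\'os and Szemer\'edi \cite{aks}, whose proof also exposes the edges in independent rounds. Anastos, Diskin, Lichev and Zhukovskii \cite{adlz} proved that for $p=c/n$ with $c>1$ the giant component has diameter $\Theta(n)$.

The closest work is the main theorem of \cite{abow}. For $p=n^{-\alpha}$ it states that local routing needs $2^{\Omega(n^\beta)}$ probes for every $0<\beta<\alpha-1/2$, and that for $\alpha<1/2$ it needs at most $n^{k(\alpha)}$ probes. The proof gives $k(\alpha)=O((1-2\alpha)^{-1})$. That paper asks for the exact value of $k(\alpha)$, and for an exponential lower bound on oracle routing when $1/n<p<1/\sqrt n$. We know of no later improvement of these bounds. The upper bound comes from the study of metric distortion by Angel and Benjamini \cite{ab}, where the scale $n^{2\alpha-1}$ already occurs in a count of short cycles. Probe bounds for finding paths in other graphs appear in \cite{agjl,fksv,hp}.

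We borrow three ideas. Cutting around the target, and counting walks by deleting a repeated coordinate, are both from \cite{abow}. Lemma~\ref{lem:compare} adapts to Bernoulli percolation the ``uncontested particles'' of Martinsson \cite{mar}, which build on a branching process of Durrett presented in \cite{fp}. The constant $1/4$ is suggested by the known fact that a Hamming ball of radius $k$, with $1\ll k\ll n$, has largest eigenvalue $(2+o(1))\sqrt{kn}$ (see \cite{ft,bll}). None of the cited results is needed in our proofs.

\subsection{Summary of Results}

Our main result determines the logarithm of the local routing complexity asymptotically, for every pair of vertices.

\begin{theorem}\label{thm:local}
Suppose that $np\to\infty$ and $np^2\to0$, and let $u\ne v$.
\begin{description}
\item[$(i)$] Every local algorithm w.h.p.\ fails to succeed within $D^{m/4}$ probes.
\item[$(ii)$] For each $\e>0$ there is a local algorithm that w.h.p.\ succeeds within $D^{(1/4+\e)m}$ probes.
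\end{description}
\end{theorem}

For $p=n^{-\alpha}$ we have $D^m=\exp((1-\alpha)n^{2\alpha-1}\log n)$. Thus the correct power of $n$ in the exponent is twice the one obtained in \cite{abow}. The next theorem removes the assumption of locality.

\begin{theorem}\label{thm:oracle}
Suppose that $np\ge1$ and $np^2\to0$, and let $u\neq v$ and $\e>0$. Every oracle algorithm w.h.p.\ fails to succeed within $D^{(1/9-\e)m}$ probes.
\end{theorem}

Together the two theorems answer the oracle question of \cite{abow}. For $p=c/n$ with $c>1$ the oracle complexity is $e^{\Theta(n)}$. For $p=n^{-\alpha}$ with $1/2<\alpha<1$ it is $\exp(\Theta(n^{2\alpha-1}\log n))$, which is exponential in a power of $n$ but not in $n$ itself. We do not determine the constant for oracle algorithms: it lies between $1/9$ and $1/4$.

\begin{theorem}\label{thm:dense}
Let $u\ne v$.
\begin{description}
\item[$(i)$] If $np^2\to\infty$, there is a local algorithm that w.h.p.\ succeeds within $(1+o(1))n/p$ probes. If $d(u,v)=n$ and $\e>0$, every oracle algorithm w.h.p.\ fails to succeed within $(1-\e)n/p$ probes.
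\item[$(ii)$] If $p\ge c/\sqrt n$ for some fixed $c>0$, there is a local algorithm that w.h.p.\ succeeds within polynomially many probes.
\end{description}
\end{theorem}

So for success w.h.p.\ the optimal exponent is $k(\alpha)=1+\alpha$. If $m\to\infty$ and $D$ is bounded below by a constant greater than $1$, then $\log n=\log m+2\log D=o(m\log D)$, and the bound of Theorem~\ref{thm:oracle} is superpolynomial. Hence, for such $D$, polynomial routing is possible in either model if and only if $p=\Omega(n^{-1/2})$.

Section~\ref{sec:compare} proves a general lemma that produces open paths. Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}. Section~\ref{sec:oracle}, which can be read on its own, proves Theorem~\ref{thm:oracle}. Section~\ref{sec:open} lists what remains open.

\section{The Comparison Lemma}\label{sec:compare}

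A second moment calculation over a family of paths is hard when two paths may separate and meet again many times. We instead do the calculation on the tree of initial segments, and pay for the meetings with a first moment bound.

Let $\Gamma$ be a nonempty family of paths $\gamma=(\gamma_0,\dots,\gamma_N)$ from $x$ to $v$, all of length $N$, in any finite graph. A \emph{prefix} is an initial segment $\gamma^s=(\gamma_0,\dots,\gamma_s)$ of a member of $\Gamma$. A \emph{continuation} of a prefix $\sigma$ is a walk which, appended to $\sigma$, gives a prefix. Put $Z=|\Gamma|p^N$, and let $Z(\sigma)$ be the weight of the continuations of $\sigma$ that end at $v$. For $s<t$, let $Y_{s,t}=Y_{s,t}(\gamma)$ be the weight of the continuations of $\gamma^s$ that have length at most $t-s$ and end at $\gamma_t$.

\begin{lemma}\label{lem:compare}
If edges are open independently with probability $p$, and $\gamma$ is uniform in $\Gamma$, then
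\[
\Pr[\text{no path of $\Gamma$ is open}]\le\frac4Z\sum_{s=1}^N\E Z(\gamma^s)+2\sum_{0\le s<t<N}\E Y_{s,t}.
\]
\end{lemma}

\begin{proof}
Mark each prefix of positive length independently with probability $p$. Call a prefix \emph{alive} if all its initial segments of positive length are marked. Let $X$ be the number of alive members of $\Gamma$, so $\E X=Z$. Two members whose longest common prefix has length $s$ are both alive with probability $p^{2N-s}$, and are independent if $s=0$. Hence $\operatorname{Var}X\le Z\sum_{s\ge1}\E Z(\gamma^s)$. By Chebyshev's inequality, the first term of the bound is at least $\Pr[X\le Z/2]$.

Now construct the percolation from the marks. Go through the prefixes in order of length, and look at the mark of a prefix only if its parent (the prefix one step shorter) is alive. If the last edge of the prefix has no state yet, make it open or closed according to this mark. At the end give the remaining edges independent states. Each state comes from a mark not seen before, so the edges are independently open with probability $p$.

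Suppose that $\gamma$ is alive but not open. Then some edge $\gamma_{i-1}\gamma_i$ took its state from a prefix other than $\gamma^i$, of length at most $i$. The parent $\sigma$ of that prefix is alive, has length at most $i-1$, and ends at $\gamma_t$ for some $t\in\{i-1,i\}$. Since members of $\Gamma$ are self-avoiding, $t<N$ and $\sigma$ is not a prefix of $\gamma$. Let $\gamma^s$ be their longest common prefix. The part of $\sigma$ after $\gamma^s$ is counted in $Y_{s,t}$, and its weight is the probability that $\sigma$ is alive given that $\gamma$ is.

So the number $X'$ of alive members that are not open has $\E X'\le Z\sum\E Y_{s,t}$. By Markov's inequality the second term is at least $\Pr[X'\ge Z/2]$. If $X>Z/2>X'$, some member is open.
\end{proof}

\section{Local Routing --- Matching Bounds}\label{sec:local}

\subsection{The Lower Bound}

We bound the weight of all walks inside a ball at once, using a supersolution of the equation that they satisfy.

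\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let $B$ be the ball of radius $k=\lfloor m/4\rfloor$ around $v$, and let $\phi(x)=(2D)^{-|x|}$. For $x\in B$,
\[
p\sum_{y:\,d(x,y)=1}\phi(y)\le\Big(2Dp|x|+\frac{np}{2D}\Big)\phi(x)=\Big(\frac{2|x|}m+\frac12\Big)\phi(x)\le\phi(x).
\]
Also $\phi(v)=1$. By induction on $\ell$, the walks in $B$ from $x$ to $v$ that have length at most $\ell$ and visit $v$ only at their end have weight at most $\phi(x)$. In particular the paths in $B$ from $x$ to $v$ have weight at most $\phi(x)$.

Each probe of a local algorithm reaches at most one new vertex. Tracing these probes back from $v$, we see that a successful algorithm has found an open path from $u$ to $v$ whose edges were probed in their order along the path. The probability that some open path from $u$ to $v$ lies in $B$ is at most $\phi(u)\le1/(2D)$.

Otherwise the path enters $B$ for the last time through the edge of some probe, say the $t$-th, and continues in $B$ along edges that were unprobed at time $t$. Given the history up to the choice of that probe, this has probability at most $p(2D)^{-k}$. The probability of success within $T$ probes is therefore at most
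\[
\frac1{2D}+Tp\,(2D)^{-\lfloor m/4\rfloor}.
\]
For $T\le D^{m/4}$ the second term is at most $pD=1/m$.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

Fix $0<\e\le1/10$. In this subsection we assume only that $D\to\infty$ and $m\ge m_0$, where $m_0=m_0(\e)$ is a large constant. Let $k$ be the least multiple of $4$ with $k\ge(1+\e)m/4$, and let $K=\lceil mD^{0.9}\rceil$. We may assume that $k\le m/2$ and $4m^3\le 2^k$. Then $4n^3=4m^3D^6\le D^k$ for large $n$.

The algorithm first moves to level $K$. It then explores a family of paths which drift down to level $k$, multiply there, and finally descend to $v$.

\begin{lemma}\label{lem:approach}
A local algorithm in $H_{n,\e p}$ w.h.p.\ reaches a vertex of level $K$ within $4n^3$ probes.
\end{lemma}

\begin{proof}
Use four independent copies of $H_{n,q}$, where $q=\e p/4$. Suppose that we hold $s$ reached vertices of one level, each with at least $b\ge s$ neighbors in a chosen adjacent level. Two of them share at most one such neighbor, so together they have at least $sb-\binom s2\ge sb/2$. A \emph{move} probes one edge to each of these neighbors. If those edges are unexposed, it reaches at least $sbq/4$ vertices, except with probability $e^{-sbq/16}$.

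Let $M=\lfloor m\sqrt D\rfloor\ge n^{1/4}/2$. Using the first copy, move up from $u$ to level $\lfloor2n/3\rfloor$ if $|u|\le n/2$, and down to level $\lfloor n/3\rfloor$ otherwise. Here we may take $b=n/3$. Keep $\min(2^i,M)$ vertices after the $i$-th move. The probability of failure is at most $\sum_{i\ge0} e^{-2^inq/48}+ne^{-Mnq/48}=o(1)$, and we end with $M$ vertices.

From $M$ vertices of level $j$, where $K<j\le2n/3$, make one move up and two moves down, in the second, third and fourth copy respectively. Keep $\lceil MD^{0.3}\rceil$, then $\lceil MD^{0.15}\rceil$, then $M$ vertices. These numbers are at most $K$. They are attainable because $bq/4=\e D/48$ for the move up, and $bq/4\ge\e D^{-0.1}/16$ for the moves down, with $b=K$. Each move fails with probability at most $e^{-M/4}=o(1/n)$. We now hold $M$ vertices of level $j-1$, and we repeat until we arrive at level $K$.

No copy is used twice between the same two levels. There are at most $4n$ moves, each of at most $n^2$ probes.
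\end{proof}

\paragraph{The family of paths.}
Fix a vertex $x$ of level $K$. Along a walk from $x$, call a coordinate \emph{unused} if it has not belonged to any vertex so far. Order the coordinates of the current vertex by the time they were added; those of $x$ are the oldest, in a fixed order. We allow the following steps.
\begin{itemize}
\item $\U$: add an unused coordinate.
\item $\R_b$, for $b\le k$: remove one of the $b$ oldest coordinates.
\end{itemize}
The choices for a step up have weight at most $D$, and those for a step down have weight at most $kp\le1/D$. Consequently,
\begin{equation}\label{eq:pattern}
\text{the walks that follow a given word of steps have weight at most $D^{z}$,}
\end{equation}
where $z$ is the net change of level, which may be negative.

Let $h=h(\e)$ be such that $\frac1{h+1}\binom{2h}h\big(\frac{1+\e}4\big)^h\ge12$. A \emph{plain block} consists of $h$ steps up and $h$ steps down, in any of the $\frac1{h+1}\binom{2h}h$ orders that never go below the starting level. Its last step is $\R_{k/4}$ and its other steps down are $\R_k$. A \emph{falling block} is a plain block followed by one more $\R_{k/4}$. The family $\Gamma$ consists of all walks from $x$ that perform, in turn:
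\begin{enumerate}
\item one step $\U$;
\item a sequence of plain and falling blocks, specified below, ending on level $k$ at time $N_1$;
\item the \emph{exchange} $\U\R_k\,\U\R_{k-1}\cdots\U\R_1$, ending at time $N_2=N_1+2k$;
\item the \emph{descent} $\R_k\R_{k-1}\cdots\R_1$, ending at $v$ at time $N=N_2+k$.
\end{enumerate}
The exchange removes exactly the $k$ coordinates that were present at time $N_1$.

The sequence of block types is the same for all members of $\Gamma$. Let $\mu_i$ be the weight of the walks made of the first step and the first $i$ blocks. These walks all end on the same level, with the same number of unused coordinates. If that level is above $k$, the next block is falling when $\mu_i\ge n^3$, and plain otherwise. If the level is $k$, let $Q_i$ be the weight of the ways to perform the exchange and the descent from there. We add a plain block if $\mu_iQ_i<\sqrt D$, and start the exchange otherwise.

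We check that this rule stops quickly. During the first $1/p$ steps there are $n-o(n)$ unused coordinates, since $K+1/p=o(n)$. In that period a plain block multiplies $\mu_i$ by
\[
(1-o(1))\,\frac1{h+1}\binom{2h}h\,\frac{(Dkp)^h}4\in[2,C],
\]
because $Dkp=k/m$. As $kp\ge1/(4D)$, a falling block multiplies $\mu_i$ by a factor in $[1/(8D),1]$. Moreover $Q_i$ is nonincreasing in $i$, and
\[
D^{-k}\ge Q_i\ge(D/2)^k(k!\,p^k)^2\ge(CD)^{-k}.
\]
It follows that $\mu_i\le(CD)^{k+1}$ throughout. We have $\mu_0\ge D/2$, and there are at most $K$ falling blocks, so there are $O(K\log D)$ plain blocks. Thus the rule stops well within the first $1/p$ steps, and
\begin{equation}\label{eq:N}
Np=O(Kp\log D)=O(D^{-0.1}\log D)=o(1).
\end{equation}
When level $k$ is first reached, $\mu_iQ_i\le Cn^3D^{-k}<\sqrt D$. So at least one more plain block follows, and
\begin{equation}\label{eq:Z}
\sqrt D\le Z\le C\sqrt D .
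\end{equation}
Finally, $\mu_i\ge2^iD/2$ until $\mu_i$ first reaches $n^3$, and $\mu_i\ge n^3/(8D)\ge n^2/8$ afterwards. As $N\le n$,
\begin{equation}\label{eq:mu}
\sum_i1/\mu_i=O(1/D).
\end{equation}

\begin{lemma}\label{lem:family}
The family $\Gamma$ has the following properties.
\begin{description}
\item[$(a)$] If $s<t\le N_2$ and $\gamma\in\Gamma$ makes a step up between times $s$ and $t$, then $\gamma_t\setminus\gamma_s\neq\emptyset$. Every member of $\Gamma$ is a path.
\item[$(b)$] $\sum_{s=1}^NZ(\gamma^s)\le C$ for every $\gamma\in\Gamma$.
\item[$(c)$] The continuations of any prefix, of all lengths together, have weight at most $n^{-2}D^{(1+\e)k}$.
\end{description}
\end{lemma}

\begin{proof}
$(a)$ Before the descent, a step down starts on level at least $k+1$ and chooses among at most $k$ oldest coordinates. It never removes the youngest. So the last coordinate added by time $t$ lies in $\gamma_t\setminus\gamma_s$. If there is no step up between $s$ and $t$, or if $t>N_2$, then $|\gamma_t|<|\gamma_s|$.

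$(b)$ We have $Z(\gamma^1)=Z/\mu_0$, and $Z(\sigma)=Z/\mu_i$ if $\sigma$ ends with the $i$-th block. If step $s$ is in the $i$-th block, the rest of that block follows one of at most $2^{2h+1}$ words, none with a positive change of level. So $Z(\gamma^s)\le CZ/\mu_i$ by \eqref{eq:pattern}. For $s>N_1$ only one word remains, and $Z(\gamma^s)\le D^{-|\gamma_s|}$. By \eqref{eq:Z} and \eqref{eq:mu} the sum is at most $CZ/D+2kD^{-k}+\sum_{j\ge0}D^{-j}\le C$.

$(c)$ A continuation of a given length consists of an initial piece, some complete blocks and a final piece, any of which may be empty. Each of the two pieces follows one of at most $2^{2h+1}$ words and climbs at most $h$ levels, so contributes a factor of at most $CD^h$. The complete blocks contribute a ratio $\mu_j/\mu_i\le(CD)^{k+1}$. Summing over lengths gives at most $n(CD)^{k+2h+1}$. Now use $n^3\le2^kD^6$, and take $m_0$ so large that $2h+7\le\e k/2$.
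\end{proof}

The main point is that a typical path of $\Gamma$ is rarely met by the branches that leave it. The steps $\R_{k/4}$ and the exchange were included for this purpose: they force the path to accumulate new coordinates.

\begin{lemma}\label{lem:collide}
For $\gamma$ uniform in $\Gamma$, $\ \sum_{0\le s<t<N}\E Y_{s,t}=o(1)$.
\end{lemma}

\begin{proof}
Let $n_s=n-o(n)$ be the number of coordinates unused by $\gamma^s$. Permuting these coordinates preserves the set of continuations of $\gamma^s$. Hence
\begin{equation}\label{eq:sym}
\begin{gathered}
\text{given $\gamma^s$, $\gamma_t\cap\gamma_s$ and $a=|\gamma_t\setminus\gamma_s|$,}\\
\text{the vertex $\gamma_t$ is uniform among }\binom{n_s}a\ge\frac{(n/2)^a}{a!}\text{ vertices.}
\end{gathered}
\end{equation}
We also use $\sum_{b=1}^{\lfloor m\rfloor} b!\,p^b\le p\sum_{b\ge1}D^{1-b}\le2p$. There are four cases.

\medskip\noindent\emph{Case 1: there is no step up between $s$ and $t$.}
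This includes all $s\ge N_2$. Here $b=t-s\le m$ and $d(\gamma_s,\gamma_t)=b$. Only shortest paths contribute, so $Y_{s,t}\le b!\,p^b$. The total is at most $2Np$.

\medskip\noindent\emph{Case 2: $N_1\le s<N_2<t$.}
Put $b=t-N_2$. The rest of the exchange has weight at most $1$ by \eqref{eq:pattern}. So the continuations of $\gamma^s$ ending on level $k-b$ have weight at most $p^bk!/(k-b)!$. Given $\gamma^{N_2}$, the vertex $\gamma_t$ is uniform among $\binom kb$ vertices of that level. Thus $\E Y_{s,t}\le b!\,p^b$, and the total is at most $2Np$.

\medskip\noindent\emph{Case 3: $s<N_1$ and $t>N_2$.}
Put $j=N-t\ge1$. The continuations of $\gamma^s$ ending on level $j$ have weight $Z(\gamma^s)/(j!\,p^j)$. All $j$ coordinates of $\gamma_t$ were added during the exchange, so \eqref{eq:sym} gives
\[
\E[Y_{s,t}\mid\gamma^s]\le Z(\gamma^s)\,(2/D)^j .
\]
By Lemma~\ref{lem:family}$(b)$ and \eqref{eq:Z}, the total is $O((Z+1)/D)=O(D^{-1/2})$.

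\medskip\noindent\emph{Case 4: $t\le N_2$ and there is a step up between $s$ and $t$.}
Then $a=|\gamma_t\setminus\gamma_s|\ge1$ by Lemma~\ref{lem:family}$(a)$.

Suppose first that $a\ge3k/4$. Since $a\le N=o(n)$ and $k\le m/2$, we have $\binom{n_s}a\ge(n_s/k)^{3k/4}\ge D^{3k/2}$. By \eqref{eq:sym} and Lemma~\ref{lem:family}$(c)$, these terms contribute at most $N^2n^{-2}D^{(\e-1/2)k}=o(1)$ in all.

Suppose now that $a<3k/4$. We claim that $t-s\le Ca$. Since $|\gamma_t|\ge k$, more than $k/4$ coordinates of $\gamma_s$ survive until time $t$. They are older than every coordinate added after time $s$. Hence every step $\R_{k/4}$ between $s$ and $t$ removes a coordinate of $\gamma_s$. Each complete block in this period therefore increases the number of coordinates outside $\gamma_s$ by at least $h-(h-1)=1$. What follows the last complete block has at least as many steps up as down, and cannot decrease that number. So the period contains at most $a$ complete blocks. It also contains at most $a$ of the steps up of the exchange, since the coordinates they add are all in $\gamma_t$. Thus $t-s\le(2h+1)(a+2)+2a+2$, which proves the claim.

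By \eqref{eq:pattern}, the continuations of $\gamma^s$ of length at most $t-s$ that end on level $|\gamma_t|\le|\gamma_s|+a$ have weight at most $2^{t-s+1}D^a\le(CD)^a$. By \eqref{eq:sym}, the conditional expectation of $Y_{s,t}$ is then at most $a!\,(Cp)^a$. For given $s$ and $a$ at most $Ca$ values of $t$ are possible. As $a!\le k^{a-1}$ and $kp\le1/D$, the total is at most
\[
N\sum_{a=1}^kCa\cdot a!\,(Cp)^a\le CNp\sum_{a\ge1}a\,(C/D)^{a-1}=O(Np).
\]
The lemma now follows from \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Work first in $H_{n,(1+\e)p}$, with independent copies of $H_{n,\e p}$ and $H_{n,p}$. In the first copy reach a vertex $x$ of level $K$, by Lemma~\ref{lem:approach}. In the second explore all open prefixes of $\Gamma$: whenever a prefix is known to be open, probe each edge that extends it to a prefix. This algorithm is local.

By Lemma~\ref{lem:family}$(c)$ the exploration makes at most $n^{-1}D^{(1+\e)k}$ probes in expectation, and so w.h.p.\ at most $D^{(1+\e)k}$. By Lemmas~\ref{lem:compare}, \ref{lem:family} and \ref{lem:collide} it reaches $v$ except with probability $C/Z+o(1)=o(1)$. The total number of probes is w.h.p.\ at most $2D^{(1+\e)k}$.

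Now replace $p$ by $p/(1+\e)$, which decreases $D$ and multiplies $m$ by $(1+\e)^2$. We conclude that whenever $D\to\infty$ and $m\ge m_0$, a local algorithm in $H_{n,p}$ w.h.p.\ succeeds within
\begin{equation}\label{eq:upper}
2D^{(1+\e)^4m/4+5}
\end{equation}
probes. In the theorem $m\to\infty$, and $\e$ may be taken arbitrarily small.
\end{proof}

\section{Above the Transition --- Polynomial Bounds}\label{sec:dense}

When $np^2$ is large, a search can multiply between any two consecutive levels above the target. We can then descend one level at a time, and almost all the work goes into finding the edges that lead down.

\subsection{The Routing Algorithm}

Assume that $m\to0$ and put $\delta=m^{1/3}$. We use a red copy of $H_{n,q}$ with $q=\delta p$, and an independent blue copy of $H_{n,q'}$ with $q'=(1-\delta)p\ge p/2$. Note that $nq^2=1/\delta$ and $nq\ge\sqrt n$.

There is one stage for each level $j=|u|,\dots,1$. It keeps a list $y_1,\dots,y_s$ of reached vertices of level $j$, which at first holds only the vertex where the stage begins.
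\begin{enumerate}
\item Probe the blue edges leading down from $y_s$, one at a time. As soon as one is open, begin the next stage at its lower endpoint.
\item If all are closed, make \emph{trials} until a vertex $y_{s+1}$ is found, and then return to step 1. A trial takes a pair $(y,i)$ not tried before, with $y$ in the list and $i\notin y_1\cup\dots\cup y_s$. It probes the red edge from $y$ to $y\cup\{i\}$. If that edge is open, it probes the $j$ other red edges leading down from $y\cup\{i\}$, stopping at the first open one, whose lower endpoint is $y_{s+1}$.
\item If no untried pair is available, give up.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
$(i)$ Each vertex added to the list contains exactly one coordinate that no earlier one contains. So the listed vertices are distinct, and their union has size $j+s-1$. If a later trial $(y',i')$ had $y'\cup\{i'\}=y\cup\{i\}$, then $i'\notin y$ would force $(y',i')=(y,i)$. Hence no edge is probed twice in the same color.

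Put $\theta=1-(1-q)^j$ and $\theta'=1-(1-q')^j$. Step 1 ends the stage with probability $\theta'$, and a trial finds a vertex with probability $q\theta$, independently of the past.

Suppose that stage $j$ gives up with a list of length $s$. If $j>n/2$ or $s\ge n/4$, its first $\lceil n/4\rceil$ blue probes were all closed, which has probability at most $e^{-np/8}$. Otherwise it made at least $sn/4$ trials and only $s-1$ found a vertex. Since $\theta\ge\min(1,jq)/2$,
\[
\lambda_j:=nq\theta/4\ge\min(\sqrt n,\,j/\delta)/8\to\infty,
\]
so this has probability at most $e^{-s\lambda_j/8}$. Summing over $s$ and $j$ shows that w.h.p.\ no stage gives up.

A trial costs $1+q\cdot\theta/q\le2$ probes in expectation, so an execution of step 2 costs at most $2/(q\theta)$. Step 2 is executed at most $(1-\theta')/\theta'$ times in expectation. By concavity $\theta\ge\delta\theta'$. Writing $1-\theta'=e^{-z}$, where $z\ge jq'$, we have $(1-\theta')/\theta'^2=(2\sinh(z/2))^{-2}\le(jq')^{-2}$. The expected number of red probes is therefore at most
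\[
\sum_{j\ge1}\frac{2}{\delta^2p\,(jq')^2}=O(\delta^{-2}p^{-3})=O(\delta n/p),
\]
and w.h.p.\ it is $o(n/p)$. Each blue probe is open with probability $q'$, and the algorithm ends after at most $n$ open ones. So w.h.p.\ there are at most $(1+o(1))n/p$ blue probes.

If $d(u,v)=n$, success requires $n$ open edges. The number of open edges among the first $\lfloor(1-\e)n/p\rfloor$ distinct probes of any algorithm is dominated by a binomial variable of mean at most $(1-\e)n$, and w.h.p.\ it is less than $n$.

$(ii)$ By passing to a sparser copy we may assume that $p=c/\sqrt n$ with $c$ so small that $m=c^{-2}\ge m_0(1/10)$. Then $D=c\sqrt n$, and \eqref{eq:upper} is polynomial in $n$.
\end{proof}

\section{Oracle Routing --- Lower Bound}\label{sec:oracle}

An oracle algorithm may probe the edges of its path in any order, so there is no fixed cut that it has to cross. Instead we split the path at the edge that was probed first, and repeat in both parts. If some long piece has distant endpoints, the algorithm has been lucky with a pair of vertices that it had already touched. If no piece does, the path belongs to a family of small weight.

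Assume that $D\ge1$ and that $m$ is large. Let $w_\ell(x,y)$ be the weight of the walks of length $\ell$ from $x$ to $y$.

\begin{lemma}\label{lem:walks}
Let $d=d(x,y)$. For $\ell\ge d+2$,
\begin{equation}\label{eq:ratio}
w_\ell(x,y)\le\frac{\ell(\ell-1)}{m(\ell-d)}\,w_{\ell-2}(x,y).
\end{equation}
If $d\ge1$, then $\sum_{\ell\le m}\ell\,w_\ell(x,y)\le CpD^{1-d}$.
\end{lemma}

\begin{proof}
A walk is a sequence of coordinates in which exactly the $d$ elements of $x\triangle y$ occur an odd number of times. It has at least $(\ell-d)/2$ pairs of positions with equal entries. Deleting such a pair leaves a walk of length $\ell-2$ from $x$ to $y$, and a pair can be inserted in at most $\binom\ell2n$ ways. Double counting gives \eqref{eq:ratio}.

Starting from $w_d=d!\,p^d$, we get for $\ell=d+2j\le m$ that
\[
w_\ell\le\frac{p^d\,\ell!}{(2m)^jj!}=(\ell p)^d\,\frac{\ell!}{\ell^\ell}\,\frac{(\ell^2/2m)^j}{j!}\le \ell p\,D^{1-d}\cdot e\sqrt\ell\,e^{-\ell}\cdot e^{\ell/2}.
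\]
Multiply by $\ell$ and sum.
\end{proof}

Fix $0<\e\le1/6$, and put $L=\lfloor m/3\rfloor$ and $r=(2/9-\e)m$. A walk is \emph{long} if its length exceeds $L$. A \emph{decomposition} of a walk is a binary tree of subwalks with the following properties: the root is the whole walk, the children of an internal node are the two subwalks (possibly of length zero) left by deleting one of its edges, and no leaf is long. The decomposition is \emph{thin} if every long node has its endpoints at distance at most $r$. A walk is \emph{thin} if it has a thin decomposition.

Thin walks can be arbitrarily long, but the long ones carry little weight.

\begin{lemma}\label{lem:thin}
Let $g(x,y)=\sum_{\ell\le L}w_\ell(x,y)$. If $m$ is large in terms of $\e$, then for all $x,y$ the thin walks from $x$ to $y$ have weight at most $2g(x,y)$.
\end{lemma}

\begin{proof}
For $L<\ell_1\le2L+1$, let $\ell_0=\ell_0(\ell_1)$ be whichever of $\lfloor(1/3-\e)m\rfloor$ and $\lfloor(1/3-\e)m\rfloor+1$ has the parity of $\ell_1$. Then $\ell_0\ge r$ and $\e m-1\le\ell_1-\ell_0\le m$. If $\ell_0+2\le\ell\le\ell_1$, then $z=\ell/m$ lies in $[1/3-\e,\,2/3+\e]$, and so $z-z^2\ge2/9-\e/2$. For $d\le r$ the factor in \eqref{eq:ratio} is thus at most $z^2/(z^2+\e/2)\le(1+\e/2)^{-1}$. Hence
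\begin{equation}\label{eq:shorten}
w_{\ell_1}(x',y')\le\eta\,w_{\ell_0}(x',y')\quad\text{whenever }d(x',y')\le r,\qquad\text{where }\eta=(1+\e/2)^{-(\e m-1)/2}.
\end{equation}

Let $f(\ell,b)$ be the weight of the walks of length $\ell$ from $x$ to $y$ having a thin decomposition in which every long node ends at most $b$ steps before the end of the walk. Each walk is counted once, however many decompositions it has.

Take such a walk with $\ell>L$, and fix such a decomposition. Among the long nodes that end earliest choose the shortest. Its children are not long, so its length $\ell_1$ is at most $2L+1$. Say that it ends $b'\le b$ steps before the end. Replace it by any walk of length $\ell_0$ with the same endpoints, and make this a leaf. Every remaining long node was long before, has the same endpoints as before, and ends at most $b'$ steps before the end. So the new walk is counted by $f(\ell-\ell_1+\ell_0,b')$.

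Group the original walks by $\ell_1$, $b'$ and the parts before and after the chosen node, and apply \eqref{eq:shorten} to each group. For fixed $\ell_1$ and $b'$, different groups give disjoint sets of new walks. Therefore
\begin{equation}\label{eq:rec}
f(\ell,b)\le\eta\sum_{b'=0}^b\ \sum_{\ell_1=L+1}^{2L+1}f(\ell-\ell_1+\ell_0,\,b')\qquad(\ell>L).
\end{equation}

We show by induction on $\ell$ that $f(\ell,b)\le g(x,y)\,e^{(b+2L-2\ell)/m}$. For $\ell\le L$ this holds because $f(\ell,b)\le w_\ell(x,y)$. For $\ell>L$, the inner sum in \eqref{eq:rec} has at most $m$ terms, $\ell_1-\ell_0\le m$, and $\sum_{i\ge0}e^{-i/m}\le2m$. Thus
\[
f(\ell,b)\le2e^2m^2\eta\;g(x,y)\,e^{(b+2L-2\ell)/m}.
\]
This completes the induction, since $\eta$ is exponentially small in $m$. Setting $b=\ell$ in the last display and summing over $\ell>L$, we find that the long thin walks have weight at most $Cm^3\eta\,g(x,y)\le g(x,y)$. The others have weight $g(x,y)$.
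\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Call a walk a \emph{bridge} if its endpoints are at distance more than $r$ and it consists of a thin walk, one edge and another thin walk. By Lemmas~\ref{lem:thin} and \ref{lem:walks}, the bridges from $x$ to $y$ have weight at most
\begin{equation}\label{eq:bridge}
\sum_{d(x',y')=1}2g(x,x')\cdot p\cdot2g(y',y)\le4\sum_{\ell\le2L+1}\ell\,w_\ell(x,y)\le CpD^{1-r}=\frac{C}{m}D^{-r}.
\end{equation}
By the same lemmas, an open thin path from $u$ to $v$ exists with probability at most $2g(u,v)\le Cp\le C/m$.

Consider an algorithm that makes at most $T\ge1$ probes. By fixing its coins we may assume it is deterministic, and we may assume it never repeats a probe. Let $z_1=u$ and $z_2=v$, and let $z_{2t+1},z_{2t+2}$ be the endpoints of the $t$-th probe. For indices $i,j\le2T+2$ put $t(i,j)=\lceil\max(i,j)/2\rceil-1$, the time at which both $z_i$ and $z_j$ have been listed.

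Let $A_{ij}$ be the event that some open path from $z_i$ to $z_j$ is a bridge and uses none of the first $t(i,j)$ probed edges. The first $t(i,j)$ probes and their answers determine $z_i$ and $z_j$, and leave the other edges independently open with probability $p$. So $\Pr[A_{ij}]\le CD^{-r}/m$ by \eqref{eq:bridge}.

Suppose that the algorithm succeeds, and take a path from $u$ to $v$ made of open probed edges. Decompose it by splitting each long node at whichever of its edges was probed first. By induction from the root, each node runs from some $z_i$ to some $z_j$, and all its edges were probed after time $t(i,j)$.

If the path is not thin, take a minimal node that is not a thin walk. This node is long and its two children are thin. Its endpoints must then be at distance more than $r$, so it is a bridge, and some $A_{ij}$ occurs. Hence
\[
\Pr[\text{success within $T$ probes}]\le\frac Cm\big(1+T^2D^{-r}\big).
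\]
For $T\le D^{r/2}=D^{(1/9-\e/2)m}$ this is $O(1/m)$, which tends to $0$.
\end{proof}

\section{Open Questions}\label{sec:open}

The constant in Theorem~\ref{thm:oracle} falls short of $1/4$ for two reasons. The union bound over pairs of touched vertices costs a factor of $2$. A binary decomposition controls the length of a piece only up to a factor of $2$, and this lowers the radius from $m/4$ to $2m/9$.
\begin{itemize}
\item Is the oracle routing complexity also $D^{(1/4+o(1))m}$ when $1/n\ll p\ll1/\sqrt n$?
\end{itemize}
At the two ends of this range we know the order of the logarithm of the complexity, but not its leading constant.
\begin{itemize}
\item For fixed $c$, find the exponential rate of the routing complexity at $p=c/n$ with $c>1$, and its polynomial degree at $p=c/\sqrt n$.
\end{itemize}

\end{document}
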